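\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.4cm, right=3.4cm, bottom=3cm, top=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bx}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\Hom}{Hom}
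\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\hol}{hol}

\title{The van Est Map in All Degrees for Arbitrary Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The van Est theorem compares the cohomology of a Lie groupoid with that of its Lie algebroid in a range of degrees limited by the connectivity of the source fibers. We prove a van Est theorem with no connectivity hypothesis, no integrability hypothesis on the algebroid and no bound on the degree. For every Lie algebroid, and more generally every Lie $\infty$-algebroid of finite type, integration over simplices identifies Chevalley-Eilenberg cohomology with the cohomology of the fundamental $\infty$-groupoid. The coefficients are modules, such as $\OO^*$, and the result holds in both the smooth and holomorphic categories. It gives a period criterion for integrating a class to each truncation of this $\infty$-groupoid. For an arbitrary Lie groupoid it gives a long exact sequence describing the kernel and image of the van Est map in every degree, together with a converse to the van Est theorem.
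\end{abstract}

\tableofcontents

\section{Introduction}

Extensions, line bundles and gerbes on a Lie groupoid $G$ have infinitesimal counterparts on its Lie algebroid $\g$. The problem of integrating them is governed by the van Est map $VE:H^*(G,M)\to H^*(\g,M)$, where $M$ is a $G$-module, that is, a family of abelian Lie groups on which $G$ acts. Lackman's main theorem in~\cite{L19} extends Crainic's theorem~\cite{Cr} from representations to modules. It says that if the source fibers of $G$ are $n$-connected, then $VE$ is bijective in degrees $\le n$ and identifies $H^{n+1}(G,M)$ with the classes whose periods along the source fibers vanish.

This leaves two gaps. First, a Lie algebroid need not come from any Lie groupoid. Second, when it does, the higher homotopy groups of the source fibers are dictated by $\g$. Thus $n$ can often not be taken larger than $1$, and the theorem is then silent above degree $2$.

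Our main theorem, Theorem~\ref{main}, closes both gaps. The morphisms $T\Delta^p\to\g$ form a simplicial space $\Pi_\infty\g$, which exists for every $\g$. We prove that
\[
H^k(\g,M)\cong H^k(\Pi_\infty\g,M)\qquad\text{for all }k\ge 0\,.
\]
Here $\g$ is any smooth or holomorphic Lie $\infty$-algebroid of finite type. The module $M$ is only required to admit parallel transport, which is needed for the right side to be defined. It follows that the conclusion of Lackman's theorem holds for every $\g$ and every $n\ge1$ once $G$ is replaced by the $n$-truncation $\Pi_n\g$.

For a given Lie groupoid we then obtain Theorem~\ref{groupoid}. It places $VE$ in a long exact sequence whose third term is computed from the homology of the source fibers and is subject to no hypothesis on them. This recovers the theorem of~\cite{L19}, and it shows that $VE$ is bijective in degrees $\le n$ and injective in degree $n+1$ for all modules \emph{if and only if} the source fibers have vanishing reduced integral homology in degrees $\le n$. For Hausdorff modules, and for holomorphic representations, we show that weaker conditions suffice.

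The space $\Pi_\infty\g$ goes back to Sullivan~\cite{Su} and \v{S}evera~\cite{Se}, and was studied in~\cite{He,SS,Zh}. Integration over its simplices appears in~\cite{AS,HP}. The closest antecedents of the isomorphism above are Sullivan's result for minimal algebras~\cite[\S8]{Su}, the theorems of Brown and Szczarba on continuous cohomology for nilpotent algebras and for Lie algebras (see~\cite{BS} and the account in~\cite[\S3]{Na}), and the leafwise de Rham theorem for foliations~\cite{Ze}. We know of no earlier proof for a general Lie algebroid, even with real coefficients.

In another direction, the van Est theorem has been extended to maps of stacks by Lackman~\cite{L22}, to derived stacks by Nuiten~\cite{Nu}, and to higher Lie groupoids by Cabrera and del Hoyo~\cite{CdH} (see also~\cite{Do}). These theorems start from a given global object and assume connectivity. Ours are complementary to them: we do not treat arbitrary higher Lie groupoids, and we do not claim that $\Pi_n\g$ has a finite dimensional model.

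\subsection*{Outline of Paper}
The remainder of Section 1 sets up the cohomology that we use. Section 2 defines Lie $\infty$-algebroids, their simplices and their modules. Section 3 contains the proof of the main theorem. We show that both of its sides satisfy descent along submersions of algebroids, and that every algebroid is locally covered by a contractible one; an induction on the degree, of the kind familiar from cohomological descent~\cite{De}, does the rest. The section ends with the theorem on Lie groupoids. Section 4 gives applications and examples.

\medskip\noindent\textbf{Notation:} We write $\F=\mathbb{R}$ in the smooth category and $\F=\mathbb{C}$ in the holomorphic one, and ``regular'' means smooth or holomorphic accordingly. The sheaf of regular sections of $M\to X$ is $\OO(M)$, and abelian groups are written additively. As in~\cite{L19}, manifolds may be non-Hausdorff. The base and source fibers of a Lie groupoid are assumed Hausdorff and second countable; neither condition is imposed on the total space of a module. The vertices of $\Delta^p$ are $e_0,\dots,e_p$.

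\subsection{Parameter Spaces}
Spaces of simplices are infinite dimensional, so we describe them by their families.

\begin{definition}
A \emph{parameter space} is a topological space $U$ with a collection of continuous maps into $U$, called plots, defined on open subsets of the spaces $\F^d$. We require that constant maps be plots, that being a plot be a local condition, and that plots be stable under precomposition with regular maps. A map of parameter spaces is \emph{regular} if it is continuous and carries plots to plots. $\blacksquare$
\end{definition}

We fix an essentially small full subcategory $\Sp$ of parameter spaces which contains the second countable manifolds and is closed under taking open subspaces. It is a site, with the open covers as covers. Our results hold for every choice of $\Sp$. The reader may take $\Sp$ to consist of manifolds, except in Section~\ref{smooth cochains}.

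\subsection{Cohomology of Simplicial Presheaves}
Let $\Gamma$ be a presheaf of groupoids on $\Sp$ whose objects are represented by a manifold $X$, and let $\B^\bullet\Gamma$ be its nerve. A Lie groupoid is an example.

\begin{definition}
A \emph{$\Gamma$-module} is a family of abelian Lie groups $M\to X$ together with a regular isomorphism $f^*M\to f'^*M$ for each arrow $f\to f'$ of $\Gamma(U)$, compatible with composition and with pullback in $U$.

Let $Y$ be a simplicial presheaf with a map to $\B^\bullet\Gamma$. For $\sigma\in Y^p(U)$ let $\sigma_0:U\to X$ be the image of the initial vertex. The regular sections of $\sigma_0^*M$ form a sheaf on the site $\Sp/Y^p$ of pairs $(U,\sigma)$, and as $p$ varies these form a simplicial sheaf. We let $H^*(Y,M)$ be its cohomology: one takes a resolution which is injective in each simplicial degree, and forms the total complex of global sections. $\blacksquare$
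\end{definition}

If each $Y^p$ belongs to $\Sp$, this is the usual cohomology of a sheaf on a simplicial space~\cite{De}, because injective sheaves on $\Sp/Y^p$ are flabby on $Y^p$. In particular, for the nerve of a Lie groupoid $G$ it is the group $H^*(G,M)$ of~\cite{L19}.

We will compute it on a single site, denoted $[\Gamma]$. The objects are pairs $(U,f:U\to X)$. A morphism $(U,f)\to(U',f')$ is a regular map $\phi:U\to U'$ together with an arrow $f\to f'\phi$ in $\Gamma(U)$. Covers come from open covers of $U$, so exactness can be tested on the stalks at triples $(U,f,u)$ with $u\in U$. The sections of $f^*M$ define a sheaf $\OO(M)$ on $[\Gamma]$. We define a simplicial presheaf on $[\Gamma]$ by
\[
\widetilde Y^p(U,f)=\{(\sigma,\gamma):\sigma\in Y^p(U),\ \gamma:f\to\sigma_0\text{ in }\Gamma(U)\}\,.
\]
The projection $\widetilde Y(U,f)\to Y(U)$ is a covering map of simplicial sets. Let $\Z\widetilde Y$ be the sheafified chain complex of $\widetilde Y$.

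\begin{lemma}\label{ext}
Let $\OO(M)\to\mathcal J^\bullet$ be an injective resolution on $[\Gamma]$. Then the complex
\[
K(Y):=\Hom^\bullet(\Z\widetilde Y,\mathcal J^\bullet)
\]
computes $H^*(Y,M)$, so that $H^*(Y,M)=\Ext^*_\Gamma(\Z\widetilde Y,\OO(M))$. Moreover $H^*(\B^\bullet\Gamma,M)=\Ext^*_\Gamma(\Z,\OO(M))$, and the pullback to $Y$ is induced by the augmentation $\Z\widetilde Y\to\Z$.
\end{lemma}
\begin{proof}
The functor sending $(U,\sigma)$ to the element $(\sigma,\mathrm{id})$ over $(U,\sigma_0)$ is an equivalence of sites $\Sp/Y^p\simeq[\Gamma]/\widetilde Y^p$. Restriction to a slice is exact and preserves injectives, which proves the first claim. For $Y=\B^\bullet\Gamma$, each $\widetilde Y(U,f)$ is the nerve of a groupoid with an initial object, so the augmentation is a quasi-isomorphism. This proves the rest.
\end{proof}

A class in $H^k(Y,M)$ is thus a morphism $\Z\widetilde Y\to\OO(M)[k]$ in the derived category. It induces a map from the $k$th homology sheaf of $\Z\widetilde Y$ to $\OO(M)$, whose values we call the \emph{periods} of the class. If the class comes from a cocycle with values in $\OO(M)$, the periods are its values on cycles. Since sections of $M$ are determined by their values, a morphism of sheaves into $\OO(M)$ is zero as soon as it is zero on the objects $(\mathrm{pt},x)$.

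\section{Chevalley-Eilenberg Complex and Simplices}
In this section we define the two sides of the main theorem.

\subsection{Lie $\infty$-Algebroids}
\begin{definition}
A \emph{Lie $\infty$-algebroid} $\g$ over a manifold $X$ is a sheaf $(\CC^\bullet(\g),d)$ of graded commutative differential $\F$-algebras with $\CC^0(\g)=\OO_X$, which is locally freely generated over $\OO_X$ by elements of positive degree, finitely many in each degree. Such generators, together with local coordinates on $X$, are called \emph{coordinates} of $\g$.

A morphism $\pi:\h\to\g$ is a regular map of the bases together with an extension of the pullback of functions to a map of differential graded algebras. It is a \emph{submersion} if, near every point of the base of $\h$, coordinates of $\g$ pull back to part of a system of coordinates of $\h$. $\blacksquare$
\end{definition}

We will simply say algebroid. A Lie algebroid is the case $\CC^k(\g)=\OO(\Lambda^k\g^*)$. A manifold is an algebroid with no generators, and the zero section is a morphism $X\to\g$.

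For a submersion $\h\to\g$ we let $\h^{[r]}$ be the fiber product of $r+1$ copies of $\h$ over $\g$. If $(z,w)$ are coordinates of $\h$ with $z$ coming from $\g$, then $\h^{[r]}$ is an algebroid with coordinates $(z,w_0,\dots,w_r)$.

\subsection{The Fundamental $\infty$-Groupoid}
\begin{definition}
A \emph{$p$-simplex} of $\g$ is a smooth map $\Delta^p\to X$ together with an extension of the pullback of functions to a map of differential graded algebras $\CC^\bullet(\g)\to\Omega^\bullet_{\Delta^p}\otimes\F$.

Only the vector bundles $\CC^1(\g),\dots,\CC^p(\g)$ are involved. A simplex is therefore a particular smooth map from $\Delta^p$ to the finite dimensional manifold
\[
J_p=\bigoplus_{k=1}^p\Hom\big(\CC^k(\g),\Lambda^k(\F^p)^*\big)\,.
\]
We give the set $\Pi^p\g\subset C^\infty(\Delta^p,J_p)$ of simplices the $C^\infty$-topology. Its plots are the families which are jointly smooth and, if $\F=\mathbb{C}$, holomorphic in the parameter. The \emph{fundamental $\infty$-groupoid} $\Pi_\infty\g$ is the simplicial presheaf of regular maps $U\to\Pi^\bullet\g$.

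For $n\ge1$ we let $\Pi_n\g=\operatorname{cosk}_{n+1}\operatorname{Ex}^\infty\Pi_\infty\g$ be its $n$th Postnikov section, formed separately for each $U$. $\blacksquare$
\end{definition}

The use of Kan's functor $\operatorname{Ex}^\infty$ means that we never need a horn filling theorem. All the $\Pi_n\g$ have the same presheaf of fundamental groupoids, which we denote by $\Gamma_\g$. Its objects are represented by $X$. For a Lie algebroid it is the groupoid of paths modulo homotopy of~\cite{CF}, regarded as a presheaf.

A \emph{$k$-sphere} of $\g$ based at $x$ is a based simplicial map from an oriented triangulation of $S^k$ to $\Pi_\infty\g(\mathrm{pt})$. By the definition of $\operatorname{Ex}^\infty$, such spheres represent all elements of $\pi_k(\Pi_\infty\g(\mathrm{pt}),x)$.

\subsection{Complete Modules}
Let $M\to X$ be a family of abelian Lie groups, with bundle of Lie algebras $\m$. The map $\exp:\m\to M$ is a local isomorphism of manifolds. The following is the definition of~\cite{L19}, stated so as to apply to any algebroid.

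\begin{definition}
A \emph{$\g$-module} structure on $M$ consists of a differential $d$ making $\CC^\bullet(\g)\otimes\m$ a differential graded $\CC^\bullet(\g)$-module, and an additive map $\dlog:\OO(M)\to\CC^1(\g)\otimes\m$, such that $\dlog\circ\exp=d$ and $d\circ\dlog=0$. We let $H^*(\g,M)$ be the hypercohomology of the complex of sheaves
\[
\CC^\bullet(\g,M):\quad\OO(M)\xrightarrow{\dlog}\CC^1(\g)\otimes\m\xrightarrow{d}\CC^2(\g)\otimes\m\xrightarrow{d}\cdots\,.\quad\blacksquare
\]
\end{definition}

Along a simplex $\sigma$, the bundle $\m$ acquires a flat connection. This defines a parallel transport $P$ in $\m$, and lets us integrate an $\m$-valued $p$-form over $\sigma$ to an element of $\m_{\sigma(e_0)}$.

\begin{definition}
A \emph{complete} $\g$-module is a $\g$-module with a $\Gamma_\g$-module structure $P$ such that, for every $1$-simplex $\gamma$ and every local section $\mu$ of $M$ defined along $\gamma$,
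\begin{equation}\label{complete}
P_\gamma\circ\exp=\exp\circ P_\gamma\,,\qquad P_\gamma^{-1}\mu(\gamma(e_1))-\mu(\gamma(e_0))=\exp\int_\gamma\dlog\mu\,.
\end{equation}
$\blacksquare$
\end{definition}

\begin{exmp}
Representations are complete, and so are the trivial modules $X\times A$ for an abelian Lie group $A$. We will see in Section~\ref{groupoids} that every module for a Lie groupoid is a complete module for its Lie algebroid.
\end{exmp}

Complete modules pull back along morphisms $\phi:\h\to\g$. Indeed, each germ of a section of $\phi^*M$ at a point $y$ has the form $\phi^*\mu+\exp\nu$, and we define its $\dlog$ to be $\phi^*\dlog\mu+d\nu$. To see that this is well defined, suppose $\phi^*\mu+\exp\nu=0$. Then $\mu=\exp\nu'$ near $\phi(y)$ with $\nu'(\phi(y))=-\nu(y)$, and so $\phi^*\nu'+\nu=0$. The second identity in~\eqref{complete} is additive under subdivision of $\gamma$, so it may be checked locally. It holds for $\phi^*\mu$ by assumption and for $\exp\nu$ by the fundamental theorem of calculus. We denote all pullbacks of $M$ by $M$.

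\section{van Est Map}
\subsection{The Integration Map}
Fix an algebroid $\g$, a complete module $M$, and an injective resolution $\mathcal J^\bullet$ of $\OO(M)$ on $[\Gamma_\g]$. For each algebroid $\h$ equipped with a morphism to $\g$, we write $K(\h)$ for the complex $K(\Pi_\infty\h)$ of Lemma~\ref{ext}. It is functorial in $\h$.

\begin{definition}
For a global section $\omega$ of $\CC^p(\h,M)$ and a $p$-simplex $\sigma$ of $\h$, let
\[
I(\omega)(\sigma)=\omega(\sigma)\quad\text{if }p=0\,,\qquad I(\omega)(\sigma)=\exp\int_\sigma\omega\quad\text{if }p>0\,.
\]
This element of $M_{\sigma(e_0)}$ depends regularly on $\sigma$. By~\eqref{complete} and Stokes' theorem, $I$ is a cochain map. Composing with $\OO(M)\to\mathcal J^0$, we regard it as a map into $K(\h)$. $\blacksquare$
\end{definition}

For a point $y$ in the base of $\h$, let $C(\h)_y$ be the stalk of $\CC^\bullet(\h,M)$. Let $K(\h)_y$ be the direct limit of $K(\h|_V)$ over the neighborhoods $V$ of $y$. Integration induces a map $I:C(\h)_y\to K(\h)_y$, and most of our work goes into showing that it is a quasi-isomorphism.

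\subsection{Descent}
The first lemma is a nonlinear Poincar\'e lemma, of a kind also used in~\cite{He,SS}.

\begin{lemma}\label{lifting}
Let $\pi:\h'\to\h$ be a submersion which is surjective on the bases. Let $\sigma:U\to\Pi^p\h$ be regular, and let $u\in U$ and $\tau_0\in\Delta^p$. Then there are neighborhoods $U'\ni u$ and $O\ni\tau_0$ such that the restriction of $\sigma$ to $U'\times O$ lifts to $\h'$, regularly in the parameter.
\end{lemma}
\begin{proof}
Choose a point $y$ over $\sigma(u)(\tau_0)$ and coordinates $(z,w)$ of $\h'$ near $y$, with $z$ coming from $\h$. Write $dw^\alpha=F^\alpha(z,w)$. On a small compact convex neighborhood $O$ of $\tau_0$, and for parameters near $u$, the family $\sigma$ is given by differential forms $z$. Pull these back to $O\times[0,1]$ by the map $(\tau,\lambda)\mapsto\tau_0+\lambda(\tau-\tau_0)$. We look for forms $w^\alpha$ on $O\times[0,1]$, having no $d\lambda$-component, such that
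\[
\partial_\lambda w^\alpha=\iota_{\partial_\lambda}F^\alpha(z,w)\,,\qquad w^\alpha|_{\lambda=0}=w^\alpha(y)\,.
\]
Here $w^\alpha(y)=0$ when $w^\alpha$ has positive degree.

For each $\tau$ and each value of the parameter, this is an ordinary differential equation in a finite dimensional space, since only degrees $\le p$ occur. At $\tau=\tau_0$ we have $\iota_{\partial_\lambda}z=0$, so the right side vanishes and the solution is constant. After shrinking $O$ and $U'$, the solution therefore exists for all $\lambda\in[0,1]$. It is smooth in $\tau$ and regular in the parameter.

Let $R^\alpha=dw^\alpha-F^\alpha(z,w)$. Then $\iota_{\partial_\lambda}R^\alpha=0$ by construction. Also $R^\alpha$ vanishes at $\lambda=0$, since every coordinate of positive degree restricts to zero on that slice. The identity $d^2=0$ in $\h'$, together with the equations satisfied by $z$, gives
\[
dR^\alpha=-\sum_\beta R^\beta\,\frac{\partial F^\alpha}{\partial w^\beta}(z,w)\,.
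\]
Thus $\partial_\lambda R=\iota_{\partial_\lambda}dR$ is a homogeneous linear equation for $R$, and so $R=0$. The restriction of $(z,w)$ to $\lambda=1$ is the required lift.
\end{proof}

\begin{proposition}\label{descent}
If $\h'\to\h$ is a submersion which is surjective on the bases, then
\[
K(\h)\to\Tot K(\h'^{[\bullet]})
\]
is a quasi-isomorphism. In particular, $V\mapsto K(\h|_V)$ satisfies \v{C}ech descent for open covers.
\end{proposition}
\begin{proof}
Since $\mathcal J^\bullet$ is a bounded below complex of injectives, it is enough to prove the corresponding statement for chains at each stalk of $[\Gamma_\g]$. Let $S$ and $T$ be the stalks of $\widetilde{\Pi_\infty\h}$ and $\widetilde{\Pi_\infty\h'}$, and let $S'\subset S$ be the image of $T$. The stalk belonging to $\h'^{[r]}$ is $T\times_S\cdots\times_ST$. The \v{C}ech complex of a surjection of sets is a resolution, so the total chain complex of these stalks is quasi-isomorphic to $\Z S'$. It remains to show that $\Z S/\Z S'$ is acyclic.

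Every affine map $a:\Delta^q\to\Delta^p$ induces a map $S^p\to S^q$. It sends $(\sigma,\gamma)$ to the simplex $\sigma\circ a$, together with the composite of $\gamma$ and the restriction of $\sigma$ to the segment from $e_0$ to $a(e_0)$. This is functorial in $a$, because affine triangles give relations in $\Gamma_\g$, and it preserves $S'$. Hence barycentric subdivision, and the usual homotopy from it to the identity, act on $\Z S/\Z S'$.

By Lemma~\ref{lifting} and the compactness of $\Delta^p$, every element of this quotient is killed by some power of the subdivision operator. Since that operator is the identity on homology, the homology vanishes.

For an open cover $\{V_i\}$ take $\h'=\coprod_i\h|_{V_i}$. Since simplices are connected, $K$ turns disjoint unions into products, and we obtain the \v{C}ech complex.
\end{proof}

\begin{corollary}\label{stalk descent}
Let $\pi:\h'\to\h$ be a submersion, let $x=\pi(y)$, and let $y_r=(y,\dots,y)$. Then the maps
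\[
K(\h)_x\to\Tot K(\h'^{[\bullet]})_{y_\bullet}\,,\qquad C(\h)_x\to\Tot C(\h'^{[\bullet]})_{y_\bullet}
\]
are quasi-isomorphisms.
\end{corollary}
\begin{proof}
For the first map, apply Proposition~\ref{descent} to $\h'|_V\to\h|_{\pi(V)}$ and pass to the limit over the neighborhoods $V$ of $y$. The sets $\pi(V)$ are cofinal among the neighborhoods of $x$, and the fiber powers of $V$ are cofinal among those of $y_r$. The totalization has finitely many terms in each degree, so it commutes with the limit.

For the second map, choose coordinates $(z,w)$ as above and fix a degree $q$. Setting the first copy of $w$ equal to $w(y)$ is a contracting homotopy for the augmented complex $C^q(\h)_x\to C^q(\h'^{[\bullet]})_{y_\bullet}$. This complex is therefore exact for every $q$, which suffices.
\end{proof}

\subsection{Boxes}
\begin{definition}
A \emph{box} is an algebroid $\bx$ over $W\times D$, where $W$ is a manifold and $D$ is an open ball about $0\in\F^m$, with coordinates $x^i,v^a,\eta^a$ satisfying
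\[
dx^i=0\,,\qquad dv^a=\eta^a\,.
\]
Here the $x^i$ are coordinates on $W$, and the $v^a$ of degree zero are the linear coordinates on $D$. $\blacksquare$
\end{definition}

The next lemma is a weak local form of Lie's third theorem. Its proof is a graded analogue of the constructions with sprays in~\cite{CMS}; for local integration in the full sense, see~\cite{SS}.

\begin{lemma}\label{box exists}
For every point $x$ in the base of an algebroid $\h$, there are a box $\bx$ over $W\times D$, where $W$ is a neighborhood of $x$, and a submersion $\pi:\bx\to\h$ with $\pi(x,0)=x$.
\end{lemma}
\begin{proof}
Restrict $\h$ to a neighborhood of $x$ on which it has coordinates $x^i,\xi^a$, the $\xi^a$ being those of positive degree. Call the index $a$ \emph{low} if $\xi^a$ has degree one, and \emph{high} otherwise. Let $\mathfrak v$ be the algebroid with coordinates $v^a,\eta^a$ of degrees $|\xi^a|-1$ and $|\xi^a|$, with $dv^a=\eta^a$. On $\h\times\mathfrak v$ consider the derivations
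\[
\iota_1=\sum_{a\text{ low}}v^a\frac{\partial}{\partial\xi^a}\,,\qquad\iota_2=\sum_{a\text{ high}}v^a\frac{\partial}{\partial\xi^a}\,,\qquad L_j=d\iota_j+\iota_jd\,.
\]
The $L_j$ have degree zero, commute with $d$, and kill all $v^a$ and $\eta^a$. Let $\mathcal I_1$ and $\mathcal I_2$ be the ideals generated by the low and the high $v^a$, respectively. Since $\iota_j$ takes values in $\mathcal I_j$,
\begin{equation}\label{mod}
L_1\equiv\sum_{a\text{ low}}\eta^a\frac{\partial}{\partial\xi^a}\pmod{\mathcal I_1}\,,\qquad L_2\equiv\sum_{a\text{ high}}\eta^a\frac{\partial}{\partial\xi^a}\pmod{\mathcal I_2}\,.
\end{equation}

A derivation of degree zero is a vector field on the base with linear lifts to the vector bundles $\CC^k$, so its flow exists as long as the flow of that vector field does. The vector field of $L_1$ vanishes where the low $v^a$ do, and that of $L_2$ is zero. Hence the time one flows $\Phi_1,\Phi_2$ are morphisms of algebroids defined near $(x,0)$.

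Let $\bx$ be the box $W\times\mathfrak v$, restricted to a small set $W\times D$. Let $j:\bx\to\h\times\mathfrak v$ be induced by the zero section, and let $\mathrm{pr}$ be the projection to $\h$. Define
\[
\pi_1=\mathrm{pr}\circ\Phi_1\circ j\,,\qquad\pi=\mathrm{pr}\circ\Phi_2\circ\Phi_1\circ j\,.
\]

The image of $\pi_1^*$ involves only the $x^i$ and the low $v^a,\eta^a$. By~\eqref{mod}, modulo $\mathcal I_1$ we have $\pi_1^*x^i\equiv x^i$, and $\pi_1^*\xi^a\equiv\eta^a$ for low $a$. By the inverse function theorem, after shrinking $W$ and $D$ we may use these elements as coordinates of $\bx$ in place of the $x^i$ and the low $\eta^a$.

Modulo $\mathcal I_2$, the map $\pi^*$ agrees with $\pi_1^*$ on the $x^i$ and the low $\xi^a$, while $\pi^*\xi^a\equiv\pi_1^*\xi^a+\eta^a$ for high $a$. The high $v^a$ have positive degree, so it follows that $\pi^*x^i,\pi^*\xi^a,v^a$ are coordinates of $\bx$ on the same set. Thus $\pi$ is a submersion, and $\pi(x,0)=x$.
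\end{proof}

\begin{lemma}\label{box case}
Let $\bx$ be a box with a morphism to $\g$, and let $y=(x,0)$. Then $I:C(\bx)_y\to K(\bx)_y$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Regard $W=W\times\{0\}$ as an algebroid mapping to $\bx$. Its simplices are constant, so $K(W')$ computes $H^*(W',\OO(M))$ for open $W'\subset W$. Hence $I:C(W)_x\to K(W)_x$ is a quasi-isomorphism, both sides having cohomology $\OO(M)_x$ in degree zero. We will show that restriction to $W$ is a quasi-isomorphism for both $K$ and $C$.

\medskip\noindent$\mathbf{1.}$ A $p$-simplex of $\bx$ is a point of $W$ together with arbitrary forms $v^a$ on $\Delta^p$, subject only to the condition that those of degree zero define a map to $D$. For an order preserving map $\alpha:[p]\to[1]$, let $\lambda_\alpha:\Delta^p\to[0,1]$ be its affine extension. Multiplying all $v^a$ by $\lambda_\alpha$ defines a simplicial deformation retraction of $\Pi_\infty\bx(U)$ onto $\Pi_\infty W(U)$.

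Weak equivalences are preserved by pullback along covering maps, so $K(\bx)\to K(W)$ is a quasi-isomorphism. The same holds for all smaller boxes $W'\times D'$, and hence for the stalks.

\medskip\noindent$\mathbf{2.}$ In a local frame $e$ of $\m$, write
\[
de=\sum_{|v^a|=0}\eta^a\theta_ae+\sum_{|v^b|=1}v^b\psi_be
\]
for matrix valued functions $\theta_a,\psi_b$. The coefficient of $\eta^b$ in $d^2e=0$ is $\psi_be$, so $\psi_b=0$. Then $\theta$ is a flat connection along $D$, and near $y$ we can choose the frame so that $de=0$.

The stalk of $\CC^\bullet(\bx)\otimes\m$ is now a sum of copies of one complex: the de Rham complex along $D$, tensored with the Koszul complex on the remaining pairs $v^b,\eta^b$. By the Poincar\'e lemma it has no cohomology in positive degrees, and restriction to $W$ identifies its closed elements of degree zero with $\OO(\m|_W)_x$. Since $\dlog\circ\exp=d$, the complex $C(\bx)_y$ has no cohomology in positive degrees either.

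It remains to consider degree zero. Extend a given germ of a section of $M|_W$ to a germ $\mu$ at $y$, and write $\dlog\mu=d\nu$ with $\nu|_W=0$. Then $\mu-\exp\nu$ is a closed extension. If a closed germ vanishes on $W$, then it equals $\exp\nu$ with $\nu|_W=0$ and $d\nu=0$, so it is zero.
\end{proof}

\subsection{Main Theorem}
For $k\ge2$, let $\boldsymbol\pi_k$ be the sheaf on $[\Gamma_\g]$ associated to $(U,f)\mapsto\pi_k(\Pi_\infty\g(U),f)$.

\begin{theorem}[Main Theorem]\label{main}
Let $\g$ be a smooth or holomorphic Lie $\infty$-algebroid, and let $M$ be a complete $\g$-module.
\begin{enumerate}
\item For every $k\ge0$, integration induces a natural isomorphism
\[
I:H^k(\g,M)\xrightarrow{\ \cong\ }H^k(\Pi_\infty\g,M)\,.
\]
\item Let $n\ge1$, and let $VE:H^*(\Pi_n\g,M)\to H^*(\g,M)$ be the pullback to $\Pi_\infty\g$ followed by $I^{-1}$. Then $VE$ is an isomorphism in degrees $\le n$, and there is an exact sequence
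\begin{align*}
0\to H^{n+1}(\Pi_n\g,M)&\xrightarrow{VE}H^{n+1}(\g,M)\to\Hom_{\Gamma_\g}(\boldsymbol\pi_{n+1},\OO(M))\\
&\to H^{n+2}(\Pi_n\g,M)\xrightarrow{VE}H^{n+2}(\g,M)\,.
\end{align*}
The image of $VE$ in degree $n+1$ consists of the classes whose periods over all $(n+1)$-spheres of $\g$ vanish. In particular, the class of a closed $(n+1)$-form $\omega$ lies in the image if and only if
\[
\int_S\omega\in\ker(\exp:\m_x\to M_x)
\]
for every $x\in X$ and every $(n+1)$-sphere $S$ based at $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: stalks.} For an algebroid $\h$ over $\g$ and a point $x$ of its base, let $N(\h,x)$ be the mapping cone of $I:C(\h)_x\to K(\h)_x$. It lives in degrees $\ge-1$. We prove by induction on $k$ that $H^k(N(\h,x))=0$ for all pairs $(\h,x)$ simultaneously. This is clear for $k<-1$.

Given $(\h,x)$, choose $\pi:\bx\to\h$ as in Lemma~\ref{box exists} and let $y=(x,0)$. Corollary~\ref{stalk descent} gives a convergent spectral sequence
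\[
E_1^{r,q}=H^q\big(N(\bx^{[r]},y_r)\big)\Rightarrow H^{r+q}\big(N(\h,x)\big)\,,\qquad r\ge0\,,\ q\ge-1\,.
\]
Consider the terms with $r+q=k$. The one with $r=0$ vanishes by Lemma~\ref{box case}. Those with $r\ge1$ have $q<k$, so they vanish by the inductive hypothesis applied to the algebroid $\bx^{[r]}$. Hence $H^k(N(\h,x))=0$.

\medskip\noindent\textbf{Step 2: globalization.} Let $\mathcal K$ be the sheafification of $V\mapsto K(\g|_V)$, and let $\mathbb G$ denote the total complex of the Godement resolution. We have natural maps
\begin{equation}\label{zigzag}
\mathbb G\big(\CC^\bullet(\g,M)\big)(X)\xrightarrow{\ I\ }\mathbb G(\mathcal K)(X)\longleftarrow K(\g)\,.
\end{equation}
The first is a quasi-isomorphism by Step 1.

To treat the second, let $F(V)$ be the cone of $K(\g|_V)\to\mathbb G(\mathcal K)(V)$. The presheaf of complexes $F$ is bounded below and has acyclic stalks. It satisfies \v{C}ech descent, by Proposition~\ref{descent} and the flabbiness of $\mathbb G(\mathcal K)$. Suppose that $k$ is the least degree in which $H^k(F(V))\neq0$ for some $V$. The \v{C}ech spectral sequence shows that $H^k(F(V))\to\prod_iH^k(F(V_i))$ is injective for every open cover of $V$. But every class vanishes locally, which is a contradiction. Thus both maps in~\eqref{zigzag} are quasi-isomorphisms, and this proves part 1.

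\medskip\noindent\textbf{Step 3: truncations.} Over an object $(U,f)$ of $[\Gamma_\g]$, the simplicial set $\widetilde{\Pi_\infty\g}$ is the universal cover of the component of $f$, and $\widetilde{\Pi_n\g}$ is its $n$th Postnikov section. Let $\mathcal Q$ be the cone of $\Z\widetilde{\Pi_\infty\g}\to\Z\widetilde{\Pi_n\g}$. By the relative Hurewicz theorem, $\mathcal Q$ has no homology in degrees $\le n+1$, and its homology sheaf in degree $n+2$ is $\boldsymbol\pi_{n+1}$. The boundary map from this sheaf to the homology of $\Z\widetilde{\Pi_\infty\g}$ is the Hurewicz map. Therefore
\[
\Ext^k(\mathcal Q,\OO(M))=0\quad(k\le n+1)\,,\qquad\Ext^{n+2}(\mathcal Q,\OO(M))=\Hom(\boldsymbol\pi_{n+1},\OO(M))\,.
\]
The long exact sequence of $\Ext$ groups, with Lemma~\ref{ext} and part 1, gives the asserted isomorphisms and exact sequence.

Up to sign, the map into $\Hom(\boldsymbol\pi_{n+1},\OO(M))$ sends a class to its periods on spheres. Such a homomorphism vanishes if and only if it vanishes on the objects $(\mathrm{pt},x)$. Finally, the period of $I(\omega)$ over $S$ is $\exp\int_S\omega$.
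\end{proof}

The range in part 2 cannot be enlarged: for $\g=TS^{n+1}$ and $M=\mathbb R$, the volume form has a nonzero period.

\subsection{van Est Map for Lie Groupoids}\label{groupoids}
Let $G\rightrightarrows X$ be a Lie groupoid with Lie algebroid $\g$, and let $M$ be a $G$-module. Right translation is a submersion of algebroids $\rho:T^sG\to\g$ covering the target map, where $T^sG$ is the tangent bundle to the source fibers.

Given a simplex $\sigma$ of $\g$ and an arrow $g$ with $t(g)=\sigma(e_0)$, there is a unique smooth map $\tilde\sigma:\Delta^p\to s^{-1}(s(g))$ with $\tilde\sigma(e_0)=g$ and $\rho\circ T\tilde\sigma=\sigma$. This is Lie's second theorem for the pair groupoid of $\Delta^p$ (see~\cite{CF,MM}). The map $\tilde\sigma$ is found by solving an ordinary differential equation along the segments issuing from $e_0$, so it is regular in $(\sigma,g)$. The arrows $\tilde\sigma(e_j)\tilde\sigma(e_i)^{-1}$ do not depend on $g$, and they define a simplicial map
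\[
\hol:\Pi_\infty\g\to\B^\bullet G\,.
\]

With $P_\gamma=\hol(\gamma)$, the module $M$ is complete. Indeed, the second identity in~\eqref{complete} is the fundamental theorem of calculus for the curve $\tau\mapsto\tilde\gamma(\tau)^{-1}\mu(\gamma(\tau))$ in the abelian Lie group $M_{\gamma(e_0)}$, where $\tilde\gamma$ starts at the identity.

From now on we work on the site $[G]$. There, $\widetilde{\Pi_\infty\g}(U,f)$ is the simplicial set of regular families of smooth simplices in the source fibers $s^{-1}(f(u))$.

\begin{proposition}\label{compare}
The van Est map of~\cite{L19} satisfies $I\circ VE=\hol^*$.
\end{proposition}
\begin{proof}
We first recall its definition. Up to inversion of arrows, $\mathbf E^rG$ is the space of tuples $(g_0,\dots,g_r)$ with a common target, and $\kappa:\mathbf E^rG\to\B^rG$ sends such a tuple to the string of arrows $g_i^{-1}g_{i-1}$. The tangent bundle $\ff^r$ to the fibers of $\kappa$ is the fiber power $(T^sG)^{[r]}$ over $\g$. The complex $\CC^\bullet(\ff^r,M)$ is the foliated resolution of $\kappa^{-1}\OO(M)$, the two pullbacks of $M$ being identified by the action. The map $VE$ is defined by the equation $\rho^*VE=\kappa^*$ in the cohomology of $\ff^\bullet$.

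The maps~\eqref{zigzag} are natural, so they apply to simplicial algebroids. We conclude that $\rho^*I\,VE=\kappa^*$ in the cohomology of $\Tot K(\ff^\bullet)$.

On the site $[G]$ there is an isomorphism
\[
\widetilde{\B^rG}\times\widetilde{\Pi^p\g}\to\widetilde{\Pi^p\ff^r}\,,\qquad(h_0,\dots,h_r;\tilde\sigma)\mapsto(\tilde\sigma h_0^{-1},\dots,\tilde\sigma h_r^{-1};\tilde\sigma(e_0))\,,
\]
where the $h_i$ are arrows with source $f$. Under it, $\kappa$ and $\rho$ become the two projections. By Lemma~\ref{ext}, both $\kappa^*$ and $\rho^*\hol^*$ are therefore induced by the augmentation to $\Z$, so they are equal. Since $\rho^*$ is an isomorphism by Proposition~\ref{descent}, the result follows.
\end{proof}

\begin{definition}
The \emph{reduced chain complex of the source fibers} is the complex of sheaves on $[G]$ given by $\mathcal R=\ker(\Z\widetilde{\Pi_\infty\g}\to\Z)$. $\blacksquare$
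\end{definition}

\begin{lemma}\label{homology}
For each $q\ge0$, the $q$th homology sheaf of $\mathcal R$ is $\OO(\mathsf H_q)$, where $\mathsf H_q\to X$ is an \'etale $G$-module whose fiber over $x$ is the reduced homology $\widetilde H_q(s^{-1}(x),\Z)$.
\end{lemma}
\begin{proof}
Fix $(U,f,u)$ and let $F=s^{-1}(f(u))$. For open $O\subset F$, let $A(O)$ be the chain complex spanned by the germs at $u$ of families of simplices whose member at $u$ lies in $O$. Evaluation at $u$ maps $A(O)$ to the smooth singular chains of $O$.

Suppose that $O$ lies in a chart of $G$ in which $s$ is a projection with convex fibers. Then evaluation is a chain homotopy equivalence: families which are constant in the fiber coordinates give a section, and linear interpolation in those coordinates gives the homotopy.

Now cover $F$ by such sets. By barycentric subdivision, both $A(F)$ and the smooth singular chains of $F$ are computed by the \v{C}ech double complexes of this cover. Every finite intersection lies in a chart, so evaluation is a quasi-isomorphism for $O=F$.

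Thus the homology sheaf $\mathcal H_q$ of $\mathcal R$ has stalk $\widetilde H_q(F,\Z)$ at $(U,f,u)$. The natural map from $f^{-1}(\mathcal H_q|_X)$ to the restriction of $\mathcal H_q$ to $(U,f)$ commutes with evaluation, so it is an isomorphism on stalks. We may therefore take $\mathsf H_q$ to be the \'etal\'e space of $\mathcal H_q|_X$, on which $G$ acts by translation.
\end{proof}

The module $\mathsf H_q$ does not depend on $M$. It is a covering space of $X$ if $s$ is a fiber bundle, but in general it need not be Hausdorff.

\begin{theorem}\label{groupoid}
Let $G$ be any smooth or holomorphic Lie groupoid.
\begin{enumerate}
\item For every $G$-module $M$ there is a long exact sequence
\[
\cdots\to H^k(G,M)\xrightarrow{VE}H^k(\g,M)\to\Ext^k_G(\mathcal R,\OO(M))\to H^{k+1}(G,M)\to\cdots
\]
and a first quadrant spectral sequence
\[
E_2^{p,q}=\Ext^p_G(\OO(\mathsf H_q),\OO(M))\Rightarrow\Ext^{p+q}_G(\mathcal R,\OO(M))\,.
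\]
\item Let $n\ge-1$, and suppose that $\widetilde H_q(s^{-1}(x),\Z)=0$ for all $x$ and all $q\le n$. Then $VE$ is an isomorphism in degrees $\le n$, and there is an exact sequence
\begin{align*}
0\to H^{n+1}(G,M)&\xrightarrow{VE}H^{n+1}(\g,M)\to\Hom_G(\mathsf H_{n+1},M)\\
&\to H^{n+2}(G,M)\xrightarrow{VE}H^{n+2}(\g,M)\,,
\end{align*}
in which the map into $\Hom_G(\mathsf H_{n+1},M)$ takes periods over cycles in the source fibers.
\item Conversely, suppose that for every \'etale $G$-module the map $VE$ is an isomorphism in degrees $\le n$ and is injective in degree $n+1$. Then $\widetilde H_q(s^{-1}(x),\Z)=0$ for all $x$ and all $q\le n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The identity arrows show that $0\to\mathcal R\to\Z\widetilde{\Pi_\infty\g}\to\Z\to0$ is exact. Apply $\Ext^*_G(-,\OO(M))$. By Lemma~\ref{ext}, Theorem~\ref{main} and Proposition~\ref{compare}, the result is the long exact sequence in part 1. The spectral sequence is the hyperext spectral sequence, combined with Lemma~\ref{homology}.

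Under the hypothesis of part 2, $\Ext^k_G(\mathcal R,\OO(M))$ vanishes for $k\le n$. For $k=n+1$ it equals $\Hom_G(\OO(\mathsf H_{n+1}),\OO(M))$. Since $\mathsf H_{n+1}$ is \'etale, this is the group of module morphisms $\mathsf H_{n+1}\to M$. The map into it is the period map by construction.

For part 3, suppose that $q\le n$ is the least index with $\mathsf H_q\ne0$. Apply part 2 with $q-1$ in place of $n$ and with $M=\mathsf H_q$. Since $VE$ is surjective in degree $q$ and injective in degree $q+1$, we get $\Hom_G(\mathsf H_q,\mathsf H_q)=0$. The identity of $\mathsf H_q$ is then zero, which is a contradiction.
\end{proof}

\begin{rmk}
If the source fibers are $n$-connected, then by the Hurewicz theorem $\mathsf H_{n+1}$ is generated by spheres. The first three terms of the sequence in part 2 then give the main theorem of~\cite{L19}. The last two terms say which period homomorphisms occur, and compute the kernel of $VE$ in degree $n+2$. For Lie groups, a sequence of this kind in low degrees is due to Neeb~\cite{Ne}.
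\end{rmk}

\begin{rmk}
The truncated groups $H_0^{k-1}$ of~\cite{L19} are the groups $H^k$ relative to $X$. The maps $I$ and $\hol$ are compatible with the inclusion of $X$, on which they are the identity, so passing to relative cohomology does not change their mapping cones. Hence the isomorphisms and exact sequences of Theorems~\ref{main} and~\ref{groupoid} also hold with $H^k$ replaced by $H_0^{k-1}$.
\end{rmk}

\section{Applications}
\subsection{Smooth Cochains}\label{smooth cochains}
For representations in the smooth category, the main theorem can be stated without sheaves. Call a function on $\Pi^p\g$ \emph{smooth} if it is continuous and is smooth along plots.

\begin{theorem}\label{cochains}
Let $\g$ be a smooth Lie $\infty$-algebroid over a second countable Hausdorff manifold, and let $E$ be a representation of $\g$. Then $\omega\mapsto(\sigma\mapsto\int_\sigma\omega)$ is a quasi-isomorphism from the Chevalley-Eilenberg complex of global $E$-valued forms to the complex of smooth $E$-valued cochains on $\Pi^\bullet\g$.
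\end{theorem}
\begin{proof}
Choose $\Sp$ so that it contains the spaces $\Pi^p\g$. An embedding $J_p\subset\mathbb R^N$ exhibits $\Pi^p\g$ as a subspace of $C^\infty(\Delta^p,\mathbb R^N)$, so it is separable and metrizable. Consider the functions $\sigma\mapsto\chi(\|\sigma-\sigma'\|_k^2)$, where $\sigma'$ is fixed, $\|\cdot\|_k$ is the $k$th $L^2$-Sobolev norm and $\chi$ is a bump function. They are smooth, and the sets on which they are nonzero form a basis of the topology.

Since $\Pi^p\g$ is Lindel\"of, the usual construction now gives smooth partitions of unity. The sheaves of smooth sections of $E$ over the $\Pi^p\g$ are therefore acyclic, as are the sheaves $\CC^k(\g,E)$. The statement is then part 1 of Theorem~\ref{main}.
\end{proof}

\begin{exmp}
Let $X=S^2\times S^2$ and $\omega=\omega_1+\sqrt2\,\omega_2$, where the $\omega_i$ are the unit area forms of the two factors. Let $\g=TX\oplus\mathbb R$ be the Lie algebroid with $\CC^\bullet(\g)=\Omega^\bullet_X[\xi]$ and $d\xi=\omega$. The periods of $\omega$ are dense in $\mathbb R$, so $\g$ is not the Lie algebroid of any Lie groupoid~\cite{CF}. Theorem~\ref{cochains} nevertheless applies. Together with the Gysin sequence, it shows that the smooth cohomology of $\Pi^\bullet\g$ is $\mathbb R$ in degrees $0,2,3,5$ and is zero otherwise.
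\end{exmp}

\subsection{Generically Connected Source Fibers}
The converse in Theorem~\ref{groupoid} uses modules which may be non-Hausdorff. For the modules that occur most often in geometry, the connectivity hypothesis can be weakened.

\begin{theorem}\label{generic}
Let $G\rightrightarrows X$ be a Lie groupoid, let $M$ be a $G$-module and let $n\ge0$. Then $VE$ is an isomorphism in degrees $\le n$ and is injective in degree $n+1$ in each of the following cases.
\begin{enumerate}
\item $M$ is Hausdorff, $\widetilde H_q(s^{-1}(x),\Z)=0$ for all $x$ when $q<n$, and $\widetilde H_n(s^{-1}(x),\Z)=0$ for a dense set of $x$.
\item $G$ is holomorphic, $M$ is a holomorphic representation, and for each $q\le n$ we have $\widetilde H_q(s^{-1}(x),\Z)=0$ outside of a closed analytic set $Z_q\subset X$ of codimension greater than $n-q$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{groupoid} it is enough to show that $E_2^{p,q}=0$ for $p+q\le n$.

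In the first case only $E_2^{0,n}=\Hom_G(\mathsf H_n,M)$ can be nonzero. A morphism takes each local section of $\mathsf H_n$ to a section of $M$ which vanishes on a dense set. Since $M$ is Hausdorff, that section is zero.

In the second case, tensor $\OO(\mathsf H_q)$ with the resolution $\Z\widetilde{\B^\bullet G}\to\Z$. This gives a spectral sequence converging to $\Ext^*_G(\OO(\mathsf H_q),\OO(M))$ whose first page consists of the $\Ext$ groups on the sites $\Sp/\B^rG$. These are the ordinary $\Ext$ groups of abelian sheaves on the manifolds $\B^rG$. Indeed, $\OO(\mathsf H_q)$ is the inverse image of a sheaf on $\B^rG$, and inverse image is an exact left adjoint of the exact restriction functor.

On $\B^rG$ this sheaf is supported on the preimage $Z$ of $Z_q$ under a submersion, and $Z$ has codimension greater than $n-q$. The $\Ext$ groups are therefore unchanged if $\OO(M)$ is replaced by its derived sections with support in $Z$. By Scheja's theorem~\cite{Sch}, the local cohomology sheaves $\mathcal H^j_Z$ of a holomorphic vector bundle vanish for $j<\operatorname{codim}Z$. Hence the $\Ext$ groups vanish in degrees $\le n-q$, as required.
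\end{proof}

\begin{exmp}
Let $c\ge1$, let $Y=(\mathbb C\times\mathbb C^c)\setminus\{0\}$, and let $G=Y\times_{\mathbb C^c}Y$ be the submersion groupoid of the projection $Y\to\mathbb C^c$. Take $M=\mathbb C_Y$. The source fibers are $\mathbb C$, except over the origin, where they are $\mathbb C^*$. The theorem of~\cite{L19} thus gives an isomorphism only in degree $0$, while Theorem~\ref{generic} gives one in all degrees $\le c$.

This bound is sharp. Under the Morita equivalence of $G$ with $\mathbb C^c$, the module $\mathsf H_1$ becomes the skyscraper sheaf $\Z$ at the origin, and the other $\mathsf H_q$ vanish. Since $H^k(G,M)=H^k(\mathbb C^c,\OO)=0$ for $k\ge1$, Theorem~\ref{groupoid} gives
\[
H^k(\g,M)\cong H^{k-1}_{\{0\}}(\mathbb C^c,\OO)\qquad(k\ge1)\,.
\]
For $k=c+1$ this group is infinite dimensional, and none of its nonzero classes lies in the image of $VE$. Yet all of their periods vanish, because the source fibers have no homology in degree $c+1$. Periods alone therefore cannot describe the image of $VE$ in general, and the higher $\Ext$ groups in Theorem~\ref{groupoid} are needed.
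\end{exmp}

\end{document}
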